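# Rows and columns: a coupling proof of the 0.5801 bound for the secretary problem with distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent draws from $n$ known distributions are shown in uniformly random order. Nuti proved that one can stop at the largest with probability at least $\gamma\approx0.5801$, the Gilbert–Mosteller constant for i.i.d. draws. We give a proof in which no winning probability is computed. We build a random array whose row maxima are the given draws and whose column maxima are i.i.d. Outside an event of vanishing probability, a threshold rule that wins on the columns also wins on the rows. A short additional argument gives the exact bound for each $n$.

## 1. The theorem and earlier work

Let $X_1,\dots,X_n$ be independent, with known continuous distribution functions $F_1,\dots,F_n$, and put $F=F_1\cdots F_n$. A player sees the values one at a time, in uniformly random order and without their indices. Each value must be accepted or rejected on arrival, and acceptance ends the game. The player *wins* by accepting the largest value.

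Let $\gamma_N$ be the optimal winning probability for $N$ i.i.d. draws. It does not depend on their continuous distribution. The Gilbert–Mosteller constant is
$$\gamma=\lim_{N\to\infty}\gamma_N=0.580164\ldots$$
It was found numerically by Gilbert and Mosteller [5] and in closed form by Samuels [11].

**Theorem 1** (Nuti [9, Theorem 1]). *For every $n$ and all $F_1,\dots,F_n$, some stopping rule wins with probability at least $\gamma$.*

Nuti's proof also gives the following refinement for fixed $n$.

**Theorem 2** (Nuti [9]). *The optimal threshold rule for $n$ i.i.d. draws from $F^{1/n}$ wins on the given instance with probability at least $\gamma_n$.*

The i.i.d. instances show that both bounds are sharp.

**Earlier proofs.** Esfandiari, Hajiaghayi, Lucier and Mitzenmacher [4] obtained $0.517$ in general. They obtained $\gamma$ under a "no-superstars" assumption and conjectured that the assumption could be dropped. Nuti's proof of this conjecture is the simplest I know, and later work refers to it for the result [3, 7]. It has four steps:

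1. Bound the distribution of the maximum of a random $r$-subset of the draws, using the AM–GM inequality.
2. Carry that bound through the Gilbert–Mosteller calculation, obtaining a double sum that bounds the winning probability for any decreasing sequence of thresholds.
3. Observe that the sum is exact for i.i.d. draws, and invoke the optimality of decreasing thresholds in that case.
4. Show that $\gamma_n$ is nonincreasing.

**What is new.** The contribution is a proof of Theorem 1 that replaces these four steps with one coupling. It needs no formula for a winning probability, no inequality of means, and no monotonicity of the thresholds or of $\gamma_n$. Its only estimate is the birthday bound. Section 2 contains the whole proof, including the classical fact it uses about the i.i.d. game. Section 3 proves Theorem 2, again without the Gilbert–Mosteller calculation. Only the numerical value of $\gamma$ is taken from the literature.

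**Credit for ingredients.** Writing a draw from $F_i$ as the maximum of $N$ draws from $F_i^{1/N}$ is the *sharding* used by Harb [8] for prophet inequalities. Gnedin [6] realised i.i.d. samples as extremes of strips of a Poisson process. Bai, Huang, Lee and Li [1, Lemma 11] give a formula for the winning probability of their threshold rules on fixed values. They note that it increases with the largest value and decreases with the others. Observation (1) below is a pathwise form of this monotonicity. The new step is to read one array of shards both by rows and by columns, and to couple the two resulting games rank by rank.

## 2. Proof of Theorem 1

A *record* is a value larger than all earlier values. A *threshold rule* has thresholds $\tau_1,\dots,\tau_N\in[-\infty,\infty]$. It accepts the first record that exceeds the threshold $\tau_t$ of its arrival time $t$.

### For i.i.d. draws, a threshold rule is optimal

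This is classical [5], and the reason is short. Applying the common distribution function $G$ makes the draws uniform on $[0,1]$ and almost surely preserves their order. Only records are worth accepting.

At a record $u$ with $m$ draws to come, accepting wins with probability $u^m$. Let $c_m(u)$ be the optimal winning probability after rejecting. It is nonincreasing in $u$, because a higher record is harder to beat. By backward induction, it is therefore optimal to accept when $u$ exceeds
$$d_m=\inf\{u\in(0,1]:c_m(u)<u^m\}.$$
For a value $y$ at time $t$, the condition $G(y)>d_{N-t}$ has the form $y>\tau_t$.

### When a threshold rule wins

Suppose values $z_1>z_2>\cdots$ are shown at distinct times $\pi(1),\pi(2),\dots$. Then $z_k$ is a record exactly when $\pi(k)<\pi(l)$ for all $l<k$. Call such a $k$ a *record rank*. This property depends only on $\pi(1),\dots,\pi(k)$, and not on the values. Since $z_1$ is the last record, the rule wins if and only if
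$$z_1>\tau_{\pi(1)}\qquad\text{and}\qquad z_k\le\tau_{\pi(k)}\ \text{ for every record rank }k\ge2. \tag{1}$$

### The coupling

Fix $N\ge n$. Fill an $n\times N$ array with independent entries, giving those in row $i$ the distribution function $F_i^{1/N}$. The entries are almost surely distinct, and:

- the row maxima are independent with distribution functions $F_1,\dots,F_n$;
- the column maxima are i.i.d. with distribution function $F^{1/N}$.

Sort the row maxima as $x_1>\dots>x_n$ and the column maxima as $y_1>\dots>y_N$. Both $x_1$ and $y_1$ are the largest entry of the array.

The row maxima lie in independent, uniformly random columns. So they lie in distinct columns except with probability at most $\binom n2/N$. When they do, $x_1,\dots,x_k$ occupy $k$ columns, each with maximum at least $x_k$. Hence
$$x_1=y_1\qquad\text{and}\qquad x_k\le y_k\quad(2\le k\le n). \tag{2}$$

Let $\pi$ be a uniformly random permutation of $\{1,\dots,N\}$, independent of the array. Take the optimal threshold rule for $N$ i.i.d. draws from $F^{1/N}$, and run it in two games.

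**Column game.** Show $y_k$ at time $\pi(k)$, for $k\le N$. This is the i.i.d. game, so the rule wins with probability $\gamma_N$.

**Row game.** Show $x_k$ at time $\pi(k)$, for $k\le n$, and show nothing at the other times. This is the given instance in uniformly random order, spread over an independent, uniformly random set of $n$ times. Our player can play this game by choosing that set in advance and assigning its times, in increasing order, to the arriving values.

If (2) holds, then condition (1) for the $y_k$ implies condition (1) for the $x_k$. A win in the column game is then a win in the row game. So the optimal winning probability $v$ for the given instance satisfies
$$v\ \ge\ \gamma_N-\binom n2\Big/N. \tag{3}$$

Letting $N\to\infty$ gives $v\ge\gamma$. As in any finite-horizon stopping problem, the backward-induction rule attains $v$ without randomisation [2]. ∎

Applied to an i.i.d. instance, (3) gives $\gamma_n\ge\limsup_N\gamma_N$ for every $n$. Thus the argument also proves that the limit defining $\gamma$ exists and that $\gamma_n\ge\gamma$.

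## 3. The exact bound for each $n$

We now prove Theorem 2. Let $x_1>\dots>x_n$ be the sorted $X_i$, and let $y_1>\dots>y_n$ be $n$ sorted i.i.d. draws from $G=F^{1/n}$. The maxima $x_1$ and $y_1$ both have distribution function $F$. In place of (2) we use the classical comparison (cf. [10])
$$\Pr(x_k>s)\le\Pr(y_k>s)\qquad\text{for all }k\text{ and }s. \tag{4}$$

*Proof of (4).* Each side is the probability of at least $k$ heads among $n$ independent coins. On the left the tails probabilities are $F_i(s)$. On the right they all equal the geometric mean $g=G(s)$. The case $g=0$ is trivial, so let $g>0$.

If the tails probabilities are not all $g$, choose two with $a<g<b$ and replace them by $g$ and $ab/g$. This preserves their product and lowers their sum by $(g-a)(b-g)/g$. For this pair of coins, the probability of no heads is unchanged, while the probability $1-(a+b)+ab$ of two heads rises. So the total number of heads increases stochastically. After at most $n$ such steps, every tails probability is $g$. ∎

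*Proof of Theorem 2.* In the notation of Section 2, $c_{m+1}(u)\ge u\,c_m(u)$, because the next draw is below $u$ with probability $u$. Hence $d_{m+1}\ge d_m$, and the optimal thresholds satisfy $\tau_1\ge\dots\ge\tau_n$.

Let $z$ stand for either $x$ or $y$. In both games the arrival times of the ranks form a uniform permutation $\pi$, independent of the sorted values. Condition on $\pi$. If $\pi(1)=1$, the rule loses with probability $F(\tau_1)$ in both games.

Otherwise let $k$ be the smallest record rank greater than $1$. Earlier records have smaller values and thresholds at least as high, so their conditions in (1) follow from the condition for $k$. The rule therefore loses exactly when $z_1\le\tau_{\pi(1)}$ or $z_k>\tau_{\pi(k)}$. These events are disjoint, since $z_k<z_1$ and $\tau_{\pi(1)}\le\tau_{\pi(k)}$. Thus
$$\Pr(\text{lose}\mid\pi)=F(\tau_{\pi(1)})+\Pr(z_k>\tau_{\pi(k)}\mid\pi).$$
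By (4), this is no larger for $x$ than for $y$. Averaging over $\pi$, the rule wins on the given instance with probability at least $\gamma_n$. ∎

The reduction to the last two records is standard in the i.i.d. problem [5, 12]. The replacement step used for (4) comes from the textbook smoothing proof of AM–GM.

**Remark (atoms).** As in [9], random tie-breaking removes the continuity assumption. Put $H=\frac1n\sum_iF_i$. Replace each observed value $x$ by $H(x-)+U\,(H(x)-H(x-))$, with a fresh uniform $U\in[0,1]$ each time. The new values are independent. The average of their laws is uniform, so each law is continuous. The replacement never reverses a strict inequality, so almost surely the largest new value comes from a largest original value. Both lower bounds therefore hold for arbitrary distributions.
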